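\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\begin{center}
{\Large\bf Strong solutions and their densities for stochastic wave equations with Borel coefficients}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.}
We study the stochastic wave equation in any spatial dimension $d\ge3$ when the drift and the noise coefficient are arbitrary bounded Borel functions of the solution. The noise is white in time and has a Riesz covariance in space. We prove strong existence and pathwise uniqueness, with no ellipticity assumption, after an arbitrarily small rough Gaussian perturbation of the initial condition. If the Riesz exponent is close to $2$, the roughness created by the equation itself suffices, so solutions of an elliptic equation cannot branch at a positive time. For every Riesz exponent we also prove that, in the elliptic stationary case, the law of the solution at each point $(t,x)$ with $t>0$ has a density in a Besov space. The Besov index tends to infinity as the Riesz exponent tends to $2$.

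\section{Introduction}

It\^o's theory of stochastic differential equations asks for Lipschitz coefficients. A nondegenerate noise makes this requirement superfluous for the drift, but not for the coefficient of the noise. Tanaka's equation $dX=\mathrm{sgn}(X)\,dB$ has no strong solution, and pathwise uniqueness can fail for a continuous and strictly positive coefficient \cite{barlow}. For a continuous elliptic coefficient that depends on time, the law at a given time can even be singular \cite{fabeskenig}. This article shows that the stochastic wave equation behaves differently.

We consider
\begin{equation}\label{eq:swe}
\partial_t^2u-\Delta u=b(u)+\sigma(u)\dot F,\qquad x\in\Rd,\quad d\ge3,
\end{equation}
where $\dot F$ is white in time and has spatial covariance $k(x)=|x|^{-\beta}$, $0<\beta<2$. The mild formulation is
\begin{align}\label{eq:mild}
u(t,x)=u^0(t,x)&+\int_0^t\!\int_\Rd\Lambda(t-s,x-y)Z(s,y)M(ds,dy)\notag\\
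&+\int_0^t\!\int_\Rd\Lambda(t-s,x-y)Y(s,y)\,dy\,ds,
\end{align}
with $Z=\sigma(u)$ and $Y=b(u)$. Here $u^0$ is a free wave, $M$ is the martingale measure of the noise, and $\Lambda$ is the fundamental solution, which is not a measure when $d\ge4$.

For Lipschitz coefficients, existence and uniqueness in every dimension are proved in \cite{dalangmueller,conusdalang}. Sanz-Sol\'e and S\"u\ss\ proved that $u(t,x)$ has a density, first for constant $\sigma$ \cite{ss1}. In \cite{ss2} they treated Lipschitz elliptic $\sigma$ and placed the density in $B^s_{1,\infty}$ for $s<(2-\beta)/(5-2\beta)$. Their argument, like those of \cite{fournierprintems,debusscheromito,ballycaramellino}, freezes $\sigma(u)$ shortly before time $t$, and so needs a modulus of continuity. The purpose of this article is to obtain both well-posedness and densities with no regularity of $\sigma$ or $b$.

Known uniqueness theorems for non-Lipschitz noise coefficients also use a modulus of continuity. For the heat equation, pathwise uniqueness holds above a H\"older threshold \cite{mps,mp}, and can fail below it \cite{mmp}. Han proved uniqueness in law for one-dimensional wave equations with elliptic H\"older coefficients \cite{hanwave}, and for the one-dimensional heat equation with elliptic coefficients of any positive H\"older order \cite{han}. Borel \emph{drifts} are treated in \cite{gyongypardoux}, and in \cite{dfpr} for almost every initial condition with respect to a Gaussian measure. We know of no earlier pathwise uniqueness theorem for an SPDE whose noise coefficient is an arbitrary bounded Borel function of the solution.

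The proof has three steps. First, because spheres are curved, the quadratic variation of a small spatial increment of $u$ varies slowly with the base point, whatever $Z$ is. An adapted integrand therefore cannot undo, at many points at once, the roughness that $u$ has already acquired. As a result $f(u(t,\cdot))$ oscillates in space whenever $f$ oscillates, and this gives the density. Secondly, to compare two solutions $u$ and $v$, we apply this fact to the amplified field $v+a(u-v)$ with $a$ large. This turns an oscillation estimate into a Lipschitz estimate. Thirdly, we sum over the Littlewood--Paley blocks of $\sigma$. The sum is critical, and it closes because these blocks are square summable.

Several ingredients have a history. Estimating the blocks of the coefficient in a negative Sobolev norm, through two-point bounds, is central to \cite{han}, which is the closest work in method. Averaging along irregular paths goes back to \cite{davie,catelliergubinelli}, and the Fourier approach to occupation densities is surveyed in \cite{gemanhorowitz}. Our use of maximal functions follows \cite{crippadelellis}, and randomized data for wave equations were used in \cite{burqtzvetkov}.

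The results have limits. The coefficients are bounded, and the exponents are far from optimal. We do not prove uniqueness from unperturbed initial data; see Remark \ref{rem:flat}.

Section \ref{sec:main} contains the two main theorems and their proofs. Section \ref{sec:examples} applies them to the Cauchy problem with random data and to the equation of \cite{ss2}.

We close with some notation. We put $\kappa=1-\beta/2$ and $\Delta_hf=f(\cdot+h)-f$. The Fourier transform is $\hat f(\xi)=\int e^{-ix\cdot\xi}f(x)dx$, so that $\hat\Lambda(r)(\xi)=\sin(r|\xi|)/|\xi|$. The norm of $L^m(\Omega)$ is $\|\cdot\|_{(m)}$, and $\|\cdot\|_p$ is a Lebesgue norm on $\Rd$ or $\R$. The letters $I,J,H,\lambda$ range over $\{1,2,4,\dots\}$. Positive constants $c,C$ may change from line to line.

\section{Statement and proof of the main results}\label{sec:main}

Let $\mu(d\xi)=c|\xi|^{\beta-d}d\xi$ be the spectral measure of the noise, and let $\cH$ be the Hilbert space with inner product
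\[\langle f,g\rangle_\cH=\iint f(y)g(y')k(y-y')\,dy\,dy'=\int\hat f\,\overline{\hat g}\,d\mu .\]
We regard $M$ as a cylindrical Wiener process on $\cH$, relative to a filtration that may be larger than its own. For a Schwartz function $G$ and $\zeta\in L^2(\Rd)$, Plancherel's theorem gives
\begin{equation}\label{eq:iso}
\int\|G(x-\cdot)\zeta\|_\cH^2\,dx=(2\pi)^{-d}\int|\hat\zeta(\xi')|^2\int|\hat G(\xi'-\xi)|^2\mu(d\xi)\,d\xi'.
\end{equation}
Since $\sup_{\xi'}\int(1+|\xi'-\xi|^2)^{-1}\mu(d\xi)<\infty$, mollifying $\Lambda$ defines $\Phi_r\zeta(x)=\Lambda(r,x-\cdot)\zeta$ as an element of $L^2(\Rd;\cH)$. For bounded predictable fields $\zeta,\eta$ supported in a fixed ball, set
\[\cI(\zeta,\eta)(t,x)=\int_0^t\langle\Phi_{t-s}\zeta_s(x),dM_s\rangle+\int_0^t(\Lambda(t-s)*\eta_s)(x)\,ds .\]
This is defined for every $t$ and almost every $x$. Because $\Lambda(r)$ is supported in $\{|x|\le r\}$, the definition extends to all bounded predictable fields. We read \eqref{eq:mild} as $u=u^0+\cI(Z,Y)$. This is the integral of \cite{dalangmueller}; for stationary integrands it is a version of the one in \cite{conusdalang}.

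Fix $0<t_0\le T$ and $0<\sigma_0\le\sigma_1$. We use the following assumptions.
\smallskip

\noindent{\bf (A1)} $u^0$ is deterministic, and $u^0(t)$, $\nabla u^0(t)$, $\partial_tu^0(t)$ are bounded in $L^2$ of unit balls, uniformly in the centre and in $t\le T$.

\noindent{\bf (A2)} $Z$ and $Y$ are predictable, and $|Z|,|Y|\le\sigma_1$.

\noindent{\bf (A3)} $Z\ge\sigma_0$ on $[0,t_0]\times\Rd$.
\smallskip

A field $u=u^0+\cI(Z,Y)$ satisfying {\bf (A1)}--{\bf (A3)} is called \emph{admissible}. Nothing is assumed about the sign or the regularity of $Z$ after time $t_0$. By \eqref{eq:iso}, admissible fields have uniformly bounded second moments on unit balls, and
\begin{equation}\label{eq:time}
\sup_{x}\E\|u(t)-u(t')\|^2_{L^2(B(x,1))}\le C|t-t'|^{\kappa}.
\end{equation}
We always choose predictable versions.

This is the main result. The interval $[0,t_0]$ serves only to produce the initial condition at time $t_0$.

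\begin{theorem}\label{thm:main}
For every $d\ge3$ there is $\beta_d\in(1,2)$ such that the following holds for $\beta\in(\beta_d,2)$. Let $\sigma,b:\R\to[-\sigma_1,\sigma_1]$ be Borel functions. Let $u^0$, and fields $Z^0,Y^0$ on $[0,t_0]\times\Rd$, satisfy {\bf (A1)}--{\bf (A3)}. Then there is an admissible field $u$, unique up to null sets, such that
\[(Z,Y)=(Z^0,Y^0)\ \text{ for }t\le t_0,\qquad (Z,Y)=(\sigma(u),b(u))\ \text{ for }t>t_0 .\]
It is adapted to the filtration generated by $M$, $Z^0$ and $Y^0$.
\end{theorem}

The second result holds for all $\beta$ and for arbitrary integrands. Fix $\chi\in C_c^\infty(\Rd)$ with $\chi\ge0$ and $\sum_{j\in\mathbb Z^d}\chi_j=1$, where $\chi_j=\chi(\cdot-j)$. The \emph{occupation measure} of a function $U$ is $\nu_U(E)=\int\chi(x)1_E(U(x))dx$. It is a probability measure on $\R$.

\begin{theorem}\label{thm:density}
Let $d\ge3$ and $\beta\in(0,2)$. There is $\eps>0$, depending only on $d$ and $\min(\beta,1)$, with the following property. Let $0<s<\eps/(2-\beta)$. For every admissible $u$ and every $t\in[t_0,T]$, the measure $\nu_{u(t)}$ almost surely has a density $\mathcal L$, and
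\begin{equation}\label{eq:localtime}
\big\|\,\|\mathcal L\|_{B^s_{1,\infty}}\big\|_{(m)}\le C\sqrt m,\qquad m\ge2 .
\end{equation}
Suppose in addition that $u^0$ does not depend on $x$, and that the law of $(Z,Y,M)$ is invariant under spatial translations. Then for every $x\in\Rd$ the law of $u(t,x)$ has a density in $B^s_{1,\infty}$.
\end{theorem}

In the stationary case, $u(t,x)$ denotes the version that is continuous in $x$ with values in $L^2(\Omega)$. Here and below, constants depend on $d,\beta,t_0,T,\sigma_0,\sigma_1$, on the bound in {\bf (A1)} and on fixed choices such as $s$ and $\chi$. They do not depend on $t$ or on the admissible field. In particular, every estimate also holds with $\chi_j$ in place of $\chi$.

Let $(\psi_J)$ be a smooth, radial, nonnegative dyadic partition of unity, on $\Rd$ or on $\R$. Thus $\psi_1$ is supported in $\{|\xi|\le2\}$, and for $J>1$ the function $\psi_J=\psi(\cdot/J)$ is supported in $\{J/2\le|\xi|\le2J\}$. The norm of $B^s_{1,\infty}(\R)$ is $\sup_\lambda\lambda^s\|\psi_\lambda(D)f\|_1$. This space embeds in $C_b^j$ when $s>j+1$; see \cite{triebel}.

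We need some further notation.
\begin{itemize}
\item $\Lambda_J=\psi_J(D)\Lambda(r)$ and $\Phi^J\zeta(x)=\Lambda_J(x-\cdot)\zeta$, where $r\in(0,T]$.
\item $\mu_I=\psi_I\mu$ has covariance kernel $k_I$ and Hilbert space $\cH_I$, so that $\langle\cdot,\cdot\rangle_\cH=\sum_I\langle\cdot,\cdot\rangle_{\cH_I}$.
\item $S_H$ is the Fourier multiplier with symbol $S(\xi/H)$, where $S\in C_c^\infty$ equals $1$ on $\{|\xi|\le4\}$.
\item $\phi$ is a smooth radial probability density supported in $\{|x|\le1/2\}$, and $\phi_\ell=\ell^{-d}\phi(\cdot/\ell)$.
\item $B$ is a ball containing the $3$-neighbourhood of $\operatorname{supp}\chi$, and $\tilde\chi$ is a finite sum of the $\chi_j$ that equals $1$ on the $(T+5)$-neighbourhood of $B$.
\item $\eps_0=\min(\beta,1)/4$. Given $I$ and $J$, we write $H=\max(I,J)$ and $n=H/\min(I,J)$. The numbers $H',n'$ are defined in the same way from $I$ and $J'$.
\end{itemize}

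The first three lemmas are deterministic.

\begin{lemma}\label{lem:dyadic}
There are $\vartheta\in(0,1/4]$ and $2<p<q<5/2$, depending only on $d$ and $\eps_0$, with the following property. Put
\[a_H=H^{-\kappa}\|S_H\zeta\|_p,\qquad \cB_h(x)=\langle\Phi^J\zeta(x),\Phi^{J'}\zeta(x+h)\rangle_{\cH_I}.\]
Then, for $|h|\le2$ and $h'\in\Rd$,
\begin{align}
\|\Phi^J\zeta\|_{L^q(\Rd;\cH_I)}&\le Cr^{-1/8}n^{-\eps_0}a_H,\qquad \|\Lambda_J*\zeta\|_q\le CJ^{-\eps_0}a_J,\label{eq:da}\\
\|\cB_h\|_{p/2}&\le C(1+H|h|)^{-\vartheta}(nn')^{-\eps_0}a_Ha_{H'},\label{eq:db}\\
\|\Delta_{h'}\cB_h\|_{p/2}&\le Cr^{-1/4}|h'|^{\vartheta/2}(nn')^{-\eps_0}a_Ha_{H'}.\label{eq:dc}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:iso}, $\Phi^J\zeta=\Phi^JS_H\zeta$ in $\cH_I$. We may therefore regard $\cB_h$ as a bilinear form in two functions $\zeta,\zeta'$, and replace $a_H,a_{H'}$ by $H^{-\kappa}\|\zeta\|_p$ and $H'^{-\kappa}\|\zeta'\|_p$. We use only the following properties of the noise:
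\begin{equation}\label{eq:mu}
\begin{gathered}
\mu_I(\Rd)\le CI^\beta\quad\text{for all }I,\\
\mu_I(d\xi)\le CI^{\beta-d}d\xi,\qquad \int|k_I(y)|(1+I|y|)\,dy\le CI^{\beta-d}\quad\text{for }I>1 .
\end{gathered}
\end{equation}

\emph{Step 1: bounds in $L^2$.} We have $|\hat\Lambda_J|\le C/J$. For $G=\Lambda_J$ and the measure $\mu_I$, the inner integral in \eqref{eq:iso} is at most $CJ^{-2}I^\beta$ if $I\le J$, and at most $CJ^{d-2}I^{\beta-d}$ if $I>J$. Since $d\ge3$, it follows that
\begin{equation}\label{eq:L2}
\begin{gathered}
\|\Phi^J\zeta\|_{L^2(\Rd;\cH_I)}\le Cn^{-2\eps_0}H^{-\kappa}\|\zeta\|_2,\\
\|\cB_h\|_1\le C(nn')^{-2\eps_0}(HH')^{-\kappa}\|\zeta\|_2\|\zeta'\|_2 .
\end{gathered}
\end{equation}

\emph{Step 2: bounds in $L^4$.} In this step $D_0$ denotes an exponent that depends only on $d$ and may increase. The usual stationary phase estimate for the dyadic wave kernel (see \cite[Chapter VIII]{stein}) is
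\[|\Lambda_J(x)|+J^{-1}|\nabla\Lambda_J(x)|\le CJ^{d-1}(1+Jr)^{-\frac{d-1}2}\big(1+J\big||x|-r\big|\big)^{-2d}.\]
Hence $|\Lambda_J(x)|+I^{-1}|\nabla\Lambda_J(x)|\le Cn^{D_0}\Psi(|x|)$, where
\[\Psi(\varrho)=I^{d-1}(1+Ir)^{-\frac{d-1}2}(1+I|\varrho-r|)^{-2d}.\]
Let $F_y(x)=\Lambda_J(x)\Lambda_{J'}(x+y)$ and $E=(nn')^{D_0}I^{d-2}$. We claim that
\begin{equation}\label{eq:F}
\|F_y\|_1\le CE(1+I|y|)^{-1},\qquad |\hat F_y(\xi)|\le CE(1+I|y|)(r|\xi|)^{-1}.
\end{equation}

The Cauchy--Schwarz inequality gives $\|F_y\|_1\le CE$. In the variables $\varrho=|x|$ and $\varrho'=|x+y|$, Lebesgue measure is bounded by $C|y|^{-1}\varrho^{d-2}\varrho'\,d\varrho\,d\varrho'$, because $d\ge3$. So $\int\Psi(|x|)\Psi(|x+y|)dx\le CI^{d-3}/|y|$, which proves the first bound.

For the second bound, one integration by parts in the polar angle gives
\[\Big|\int_{S^{d-1}}e^{-i\varrho\xi\cdot\omega}g(\omega)\,d\omega\Big|\le C(\varrho|\xi|)^{-1}\|g\|_{C^1(S^{d-1})}.\]
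Take $g(\omega)=F_y(\varrho\omega)$. The kernels are radial, and $|x\wedge y|=|(x+y)\wedge y|\le|x+y||y|$. Therefore
\[\|g\|_{C^1}\le C|\Lambda_J(\varrho\omega)|\big(\|\Lambda_{J'}\|_\infty+|y|\,\|\nabla\Lambda_{J'}\|_\infty\big).\]
Since $\|\Psi\|_\infty\int\Psi(|x|)|x|^{-1}dx\le CI^{d-2}/r$, the claim follows.

The geometric mean of the two bounds in \eqref{eq:F} is $|\hat F_y(\xi)|\le CE(r|\xi|)^{-1/2}$, uniformly in $y$. Now
\[\cB_h=\int k_I(y)\,F_{h+y}*\big[\zeta\,\zeta'(\cdot-y)\big]\,dy .\]
For $I>1$, Plancherel's theorem and \eqref{eq:mu} therefore give
\begin{equation}\label{eq:L4}
(1+H|h|)\|\cB_h\|_2+r^{1/2}\|\cB_h\|_{\dot H^{1/2}}\le C(nn')^{D_0}(HH')^{-\kappa}\|\zeta\|_4\|\zeta'\|_4 .
\end{equation}
For $I=1$ we have $n=J$ and $n'=J'$, and \eqref{eq:L4} is immediate. Indeed $k_1$ is bounded, $\int\|F_y\|_1dy\le C(JJ')^{D_0}$, and $\hat F_y$ is supported in $\{|\xi|\le2J+2J'\}$.

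The Sobolev embedding $\dot H^{1/2}\subset L^{2d/(d-1)}$, used with $h=0$, $J=J'$ and $\zeta=\zeta'$, yields
\[\|\Phi^J\zeta\|_{L^{4d/(d-1)}(\Rd;\cH_I)}\le Cn^{D_0}r^{-1/4}H^{-\kappa}\|\zeta\|_4 .\]
We also have $\|\Delta_{h'}\cB_h\|_2\le C|h'|^{1/2}\|\cB_h\|_{\dot H^{1/2}}$. Finally, $\Lambda_J*$ has norm at most $C/J$ on $L^2$, and at most $CJ^{D_0}$ from $L^4$ to $L^{4d/(d-1)}$.

\emph{Step 3: interpolation.} Put
\[\vartheta=\frac{\eps_0}{D_0+1},\qquad\frac1p=\frac12-\frac\vartheta4,\qquad\frac1q=\frac1p-\frac\vartheta{4d}.\]
Linear and bilinear complex interpolation \cite{berghlofstrom} between Steps 1 and 2, with weight $\vartheta$ on Step 2, gives all the claims. For the second bound in \eqref{eq:da} we use $1-\kappa\ge2\eps_0$.
\end{proof}

For $0<|h|\le1$ let $\theta_H=\min(1,H|h|)$. Define
\[\|\zeta\|_X^2=\sum_Ha_H^2,\qquad \|\zeta\|_h^2=\sum_H\theta_H^{2-2\eps_0}a_H^2 .\]
The first is a norm of $B^{-\kappa}_{p,2}(\Rd)$. Since $2-2\eps_0>2\kappa$,
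\begin{equation}\label{eq:norms}
\|\zeta\|_h\le\|\zeta\|_X\le C\|\zeta\|_p,\qquad \|\zeta\|_h\le C|h|^\kappa\|\zeta\|_p .
\end{equation}
For time-dependent fields and a given $t$, put
\[[\zeta,\eta]_X^2=\int_0^t(t-s)^{-1/4}\big(\|\zeta_s\|_X^2+\|\eta_s\|_X^2\big)ds,\]
and define $[\zeta,\eta]_h$ in the same way. Schur's test shows that, for every nonnegative sequence $(\alpha_H)$,
\begin{equation}\label{eq:schur}
\sum_I\Big(\sum_Jn^{-\eps_0}\alpha_{\max(I,J)}\Big)^2\le C\sum_H\alpha_H^2 .
\end{equation}
Thus \eqref{eq:da} implies $\|\Phi_r\zeta\|^2_{L^q(\Rd;\cH)}\le Cr^{-1/4}\|\zeta\|_X^2$ and $\|\Lambda(r)*\eta\|_q\le C\|\eta\|_X$. For $q\ge2$ one has $\E\|\int\langle\Phi,dM\rangle\|_q^2\le C\,\E\int\|\Phi\|^2_{L^q(\Rd;\cH)}ds$; see \cite{nvw}. Consequently
\begin{equation}\label{eq:gain}
\E\|\cI(\zeta,\eta)(t)\|_q^2\le C\,\E[\zeta,\eta]_X^2 .
\end{equation}
The integrability has improved from $p$ to $q$, with no loss of regularity.

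The next lemma says that the quadratic variation of an increment varies slowly, and that distant increments are almost orthogonal.

\begin{lemma}\label{lem:slow}
Let $0<|h|\le1$, $L=|h|^{1/2}$, $\gamma=\Delta_h\Phi_r\zeta$, $\Sigma=\|\gamma\|_\cH^2$ and $\eps_1=\eps_0\vartheta/4$. Fix a ball $B'$. For $|h'|\le L$ and every measurable $\Theta$ with $|\Theta|\le1$,
\begin{gather}
\|\Sigma\|_{L^1(B')}\le Cr^{-1/4}\|\zeta\|_h^2,\qquad \|\Delta_h\Lambda(r)*\eta\|_{L^2(B')}\le C|h|^{\eps_1}\|\eta\|_h,\label{eq:sa}\\
\|\Delta_{h'}\Sigma\|_{L^1(B')}+\int_{B'}\|\phi_L*(\Theta\gamma)(x)\|_\cH^2\,dx\le Cr^{-1/4}|h|^{\eps_1}\|\zeta\|_h^2 .\label{eq:sb}
\end{gather}
\end{lemma}

\begin{proof}
Put $\gamma^J=\Delta_h\Phi^J\zeta$ and $\alpha_{IJ}=n^{-\eps_0}a_H$. As a function of $x$, $\Phi^J\zeta$ has spectrum in $\{|\xi|\le2J\}$. By Bernstein's inequality and \eqref{eq:da},
\[\|\gamma^J\|_{L^q(\Rd;\cH_I)}\le Cr^{-1/8}\theta_H\alpha_{IJ}.\]
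With \eqref{eq:schur}, this gives the first bound in \eqref{eq:sa}. In the same way, the second quantity in \eqref{eq:sa} is at most $C\sum_J\theta_JJ^{-\eps_0}a_J(\eta)$. The bound for it follows from $\theta_J^{\eps_0}\le(J|h|)^{\eps_0/2}$ and the Cauchy--Schwarz inequality.

For $|y|\le L$, write $\langle\gamma(x),\gamma(x+y)\rangle_\cH=\sum_{I,J,J'}\Sigma_y^{IJJ'}(x)$, where
\[\Sigma^{IJJ'}_y(x)=\langle\gamma^J(x),\gamma^{J'}(x+y)\rangle_{\cH_I}.\]
The $L^1$ norm of this term on a fixed ball is at most $Cr^{-1/4}\theta_H\theta_{H'}\alpha_{IJ}\alpha_{IJ'}$. The term is also a signed sum of four translates of $\cB_y$ and $\cB_{y\pm h}$. So \eqref{eq:dc} gives
\begin{equation}\label{eq:min}
\|\Delta_{h'}\Sigma_0^{IJJ'}\|_{L^1(B')}\le Cr^{-1/4}\min\big(\theta_H\theta_{H'},|h|^{\vartheta/4}\big)\alpha_{IJ}\alpha_{IJ'} .
\end{equation}

The integral in \eqref{eq:sb} is at most
\[\sum_{I,J,J'}\int(\phi_L*\phi_L)(y)\,\|\Sigma_y^{IJJ'}\|_{L^1(B'')}\,dy\]
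for a larger ball $B''$. Each summand also obeys the bound \eqref{eq:min}. Indeed, if $H\le|h|^{-3/4}$, then $\theta_H\le|h|^{1/4}$. Otherwise we use \eqref{eq:db}, and the average over $y$ produces the factor $(HL)^{-\vartheta}\le|h|^{\vartheta/4}$.

The minimum in \eqref{eq:min} is at most $|h|^{\eps_1}(\theta_H\theta_{H'})^{1-\eps_0}$. Summing with \eqref{eq:schur} proves \eqref{eq:sb}.
\end{proof}

Since $\Lambda$ has no sign, we cannot bound $\Sigma$ from below pointwise. We bound its local average instead.

\begin{lemma}\label{lem:lower}
In the setting of Lemma \ref{lem:slow}, suppose that $r\ge t_0/2$, that $|\zeta|\le\sigma_1$, and that $\zeta\ge\sigma_0$ on $\{\tilde\chi=1\}$. Then $\phi_L*\Sigma\ge c|h|^{2\kappa}$ on $B$ for all sufficiently small $h$.
\end{lemma}

\begin{proof}
Fix $x\in B$. Put $\Gamma=(\Delta_h\Lambda(r))(x-\cdot)$, $\bar\zeta=\phi_L*\zeta$ and $G=\phi_{|h|}*\Gamma$. The norm of $\cH$ is convex and translation invariant, so $\phi_L*\Sigma(x)\ge\|\bar\zeta\Gamma\|_\cH^2$. (Apply Jensen's inequality with $\Lambda$ mollified, and pass to the limit.) By Plancherel's theorem, for $|h|\le t_0/2$,
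\[\|G\|_2^2\ge c|h|^2\int_0^{1/|h|}\sin^2(r\varrho)\varrho^{d-1}d\varrho\ge c|h|^{2-d},\]
and $\|(1-|h|^2\Delta)^{-d}\Gamma\|_2^2\le C|h|^{2-d}$.

The commutator $\phi_{|h|}*(\bar\zeta\Gamma)-\bar\zeta G$ is obtained by applying to $\Gamma$ the kernel $\phi_{|h|}(y-y')(\bar\zeta(y')-\bar\zeta(y))$. The $j$-th derivatives of this kernel in $y'$ are bounded by $C(|h|/L)|h|^{-d-j}1_{\{|y-y'|\le|h|\}}$. Integration by parts and Schur's test show that the commutator has $L^2$ norm at most $C|h|^{1/2}\|G\|_2$. Moreover $\bar\zeta\ge\sigma_0$ on the support of $G$. So, for small $h$,
\[\tfrac12\sigma_0\|G\|_2^2\le\int\bar\zeta\,\Gamma\,(\phi_{|h|}*G)\le C\|\bar\zeta\Gamma\|_\cH\,|h|^{-(d-\beta)/2}\|G\|_2 .\]
The last step is the Cauchy--Schwarz inequality in Fourier variables. Hence $\|\bar\zeta\Gamma\|_\cH\ge c|h|^{\kappa}$.
\end{proof}

We now turn to the probabilistic estimates. Fix $t\in[t_0,T]$ and $\lambda\ge2$. A \emph{$\lambda$-perturbation} of an admissible field $u$ is a field
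\[U=u(t)+\lambda^{-1}\cI(\zeta',\eta')(t),\]
where $\zeta',\eta'$ are bounded, predictable, supported in a fixed ball, zero on $[0,t_0]$, and satisfy $[\zeta',\eta']_X\le1$ almost surely. The constants below do not depend on $\lambda$, $\zeta'$ or $\eta'$.

\begin{lemma}\label{lem:twopoint}
Let $U$ be a $\lambda$-perturbation. Let $|\tau|\le4\lambda$, $0<|h|\le1$, $|y|\le1$ and $m\ge2$, and put $R=1+\lambda|h|^\kappa$. Then
\begin{gather}
\big\|\,\|\Delta_hU\|_{L^2(B)}\big\|_{(m)}\le C\sqrt m\,R/\lambda,\label{eq:incr}\\
\Big\|\int\chi(x+y)e^{i\tau\Delta_hU(x)}dx\Big\|_{(m)}\le Ce^{-c\tau^2|h|^{2\kappa}}+C\sqrt m\,R\,|h|^{\eps_1/4}.\label{eq:two}
\end{gather}
\end{lemma}

\begin{proof}
On the $2$-neighbourhood of $B$ we have $U=u^0(t)+\cI(\zeta,\eta)(t)$, with $\zeta=\tilde\chi Z+\zeta'/\lambda$ and $\eta=\tilde\chi Y+\eta'/\lambda$. By \eqref{eq:norms}, $[\zeta,\eta]_h\le CR/\lambda$ almost surely. Let
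\[\gamma_s=\Delta_h\Phi_{t-s}\zeta_s,\qquad\Sigma_s=\|\gamma_s\|_\cH^2,\qquad V_s(x)=\int_0^s\langle\gamma_{s'}(x),dM_{s'}\rangle .\]
By {\bf (A1)} and \eqref{eq:sa},
\begin{equation}\label{eq:rem}
\|\Delta_hU-V_t\|_{L^2(B)}\le C|h|^{\eps_1}R/\lambda .
\end{equation}
Also by \eqref{eq:sa}, the $L^2(B)$-valued martingale $V$ has quadratic variation at most $CR^2/\lambda^2$. The Burkholder--Davis--Gundy (BDG) inequality, whose constant is $O(\sqrt m)$, gives \eqref{eq:incr}.

For \eqref{eq:two} we may assume that $h$ is small. Let $\Theta_s=e^{i\tau V_s}$, denote convolution with $\phi_L$ by a bar, and set
\[\Xi_s=\bar\Theta_s-\exp\Big(-\frac{\tau^2}2\int_0^s\bar\Sigma_{s'}\,ds'\Big),\qquad e_s=\phi_L*(\Sigma_s\Theta_s)-\bar\Sigma_s\bar\Theta_s .\]
Then $\Xi_0=0$ and $|\Xi|\le2$. It\^o's formula gives
\[d\Xi=-\frac{\tau^2}2(\bar\Sigma\,\Xi+e)\,ds+i\tau\langle\phi_L*(\Theta\gamma),dM\rangle .\]
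Since $\bar\Sigma\ge0$, a second application yields
\[\int_B|\Xi_t|^2dx\le\tau^2\int_0^t\!\!\int_B\big(2|e|+\|\phi_L*(\Theta\gamma)\|_\cH^2\big)dx\,ds+\mathcal M_t .\]
Here $\mathcal M$ is a continuous martingale with
\[\langle\mathcal M\rangle_t\le C\tau^2\int_0^t\!\!\int_B\|\phi_L*(\Theta\gamma)\|_\cH^2\,dx\,ds .\]
Observe that $|e(x)|\le\iint\phi_L(y')\phi_L(y'')|\Sigma(x-y')-\Sigma(x-y'')|\,dy'dy''$. By \eqref{eq:sb}, both time integrals, multiplied by $\tau^2$, are almost surely at most $CR^2|h|^{\eps_1}$. The BDG inequality now gives
\[\Big\|\int_B|\Xi_t|\,dx\Big\|_{(m)}\le C\sqrt m\,R|h|^{\eps_1/4}.\]

Lemma \ref{lem:lower}, used for $s\le t_0/2$, gives $\int_0^t\bar\Sigma\,ds\ge c|h|^{2\kappa}$ on $B$. So \eqref{eq:two} holds with $\bar\Theta_t$ in place of $e^{i\tau\Delta_hU}$. Replacing $\bar\Theta_t$ by $\Theta_t$ costs $CL$, because $\chi$ is smooth. Replacing $V_t$ by $\Delta_hU$ costs $CR|h|^{\eps_1}$, by \eqref{eq:rem}.
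\end{proof}

The next lemma shows that a function oscillating at frequency $\lambda$ in $U$ oscillates at frequency $\lambda^{1/\kappa}$ in $x$.

\begin{lemma}\label{lem:osc}
Let $\eps=\eps_1/(4d+8)$ and $K=\lambda^{1/\kappa}$. Let $U$ be a $\lambda$-perturbation and $m\ge2$. Then
\begin{equation}\label{eq:oa}
\big\|\,\|\psi_\lambda(D)\nu_U\|_1\big\|_{(m)}\le C\sqrt m\,K^{-\eps/2}.
\end{equation}
If $|f|\le1$ and $f$ has spectrum in $\{\lambda/2\le|\tau|\le2\lambda\}$, then for $1\le H\le K$,
\begin{equation}\label{eq:ob}
\big\|\,\|S_H(\chi f(U))\|_p\big\|_{(m)}\le C\sqrt m\,(H/K)^{\eps/4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $1\le N\le K^\eps$ and $\ell=N/K$. Let $\nu_x$ be the image of $\phi_\ell(x-x')dx'$ under $U$. Choose an even Schwartz function $g$ whose Fourier transform equals $1$ on $\{1/2\le|\tau|\le2\}$ and is supported in $\{1/4\le|\tau|\le4\}$. Put $g_\lambda=\lambda g(\lambda\cdot)$ and $\Pi(x)=\|g_\lambda*\nu_x\|_1$.

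Split the integral that defines $\Pi(x)$ at $|z-U(x)|=N^2/\lambda$. Use Plancherel's theorem on the inner part and Markov's inequality on the outer part. This gives
\begin{align*}
\Pi(x)^2\le{}& C\frac{N^2}\lambda\int_{\lambda/4\le|\tau|\le4\lambda}|\hat\nu_x(\tau)|^2d\tau\\
&+\frac C{N^4}\Big(1+\lambda^2\int\phi_\ell(y)|\Delta_{-y}U(x)|^2dy\Big).
\end{align*}
We have
\[\int\chi(x)|\hat\nu_x(\tau)|^2dx=\iint\phi_\ell(y)\phi_\ell(y')\int\chi(x+y)e^{i\tau\Delta_{y-y'}U(x)}dx\,dy\,dy' .\]
The variable $h=y-y'$ has density at most $C\ell^{-d}$ and satisfies $|h|\le\ell$, so $R\le2N^\kappa\le2N$. By \eqref{eq:two}, for $\lambda/4\le|\tau|\le4\lambda$ the $L^m(\Omega)$ norm of the last display is at most
\[C\ell^{-d}\int e^{-c(K|h|)^{2\kappa}}dh+C\sqrt m\,N(N/K)^{\eps_1/4}\le C\sqrt m\,N^{-d}.\]
The last step uses $K\ge N^{1/\eps}$. Combining this with \eqref{eq:incr} and $d\ge3$, we obtain
\begin{equation}\label{eq:Pi}
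\Big\|\Big(\int\chi\,\Pi^2dx\Big)^{1/2}\Big\|_{(m)}\le C\sqrt m\,N^{-1/2}.
\end{equation}

The measures $\nu_U$ and $\int\chi(x)\nu_x\,dx$ differ by at most $C\ell$ in total variation. So $\|\psi_\lambda(D)\nu_U\|_1\le C\ell+C\int\chi\Pi$, and the choice $N=K^\eps$ proves \eqref{eq:oa}.

Since $f=f*g_\lambda$, we have $|\phi_\ell*f(U)|\le\Pi$. Moreover $\chi\,(\phi_\ell*f(U))$ and $\phi_\ell*(\chi f(U))$ differ by $O(\ell)$, and the symbol of $S_H(1-\phi_\ell*)$ is $O(\ell H)$. Therefore
\[\|S_H(\chi f(U))\|_2\le C\Big(\int\chi\Pi^2\Big)^{1/2}+C\ell H .\]
Take $N=(K/H)^\eps$, and interpolate with the trivial bound in $L^\infty$. This gives \eqref{eq:ob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Apply \eqref{eq:oa} to $U=u(t)$. Since $K^{-\eps/2}=\lambda^{-\eps/(2-\beta)}$, the series $\sum_\lambda\lambda^s\|\psi_\lambda(D)\nu_{u(t)}\|_1$ has $L^m(\Omega)$ norm at most $C\sqrt m$. This proves \eqref{eq:localtime}. In the stationary case the law of $u(t,x)$ is $\E\,\nu_{u(t)}$, which has density $\E\,\mathcal L\in B^s_{1,\infty}$.
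\end{proof}

We now fix $\beta_d$. For $\beta\ge1$, the exponents $p,q,\eps$ depend only on $d$. Put
\[\eps_2=\frac\eps8\Big(\frac qp-1\Big),\qquad\beta_d=2-\frac{\eps_2}{30},\]
and assume from now on that $\beta>\beta_d$. This means that $\kappa<\eps_2/60$. In particular $\eps/(2-\beta)>1$, so \eqref{eq:localtime} also bounds $\|\mathcal L\|_\infty$.

The following estimate takes the place of the Lipschitz condition.

\begin{lemma}\label{lem:lip}
Let $f$ be a bounded Borel function. Let $u,v$ be admissible fields with the same $u^0$, whose integrands $(Z^u,Y^u)$ and $(Z^v,Y^v)$ agree on $[0,t_0]$. Put $\zeta=\tilde\chi(Z^u-Z^v)$ and $\eta=\tilde\chi(Y^u-Y^v)$. Then for $t\in[t_0,T]$, $0<\delta<e^{-2}$ and $A=\log(1/\delta)$,
\[\E\big\|\chi\big(f(u(t))-f(v(t))\big)\big\|_X^2\le C\|f\|_\infty^2A^{2/3}\big(\delta^2+\E[\zeta,\eta]_X^2\big).\]
\end{lemma}

\begin{proof}
We omit $t$ from the notation. Let $f_\lambda=\psi_\lambda(D)f$. After multiplying $f$ by a constant, we may assume that $|f_\lambda|\le1$ for all $\lambda$. Then $|f_\lambda'|\le C\lambda$ and $|f_\lambda''|\le C\lambda^2$. Put
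\[w=u-v,\qquad D_\lambda=\chi\big(f_\lambda(u)-f_\lambda(v)\big),\qquad \mathsf S=\delta+[\zeta,\eta]_X+\|w\|_{L^q(B)}.\]
By \eqref{eq:gain}, $\E\,\mathsf S^2\le C(\delta^2+\E[\zeta,\eta]_X^2)$. The series $\sum f_\lambda$ converges to $f$ boundedly and almost everywhere, and $\nu_u,\nu_v$ are absolutely continuous. Hence $\chi(f(u)-f(v))=\sum_\lambda D_\lambda$ in $L^p$.

\emph{Step 1: large $\lambda$.} Use \eqref{eq:ob} for $H\le K$ and the trivial bound for $H>K$. Since $\kappa<\eps/4$,
\[\E\|D_\lambda\|_X^2\le C\sum_HH^{-2\kappa}\min(1,H/K)^{\eps/2}\le CK^{-2\kappa}=C\lambda^{-2}.\]
So the terms with $\lambda>1/\delta$ contribute at most $C\delta^2$. From now on $\lambda\le1/\delta$, and there are at most $CA$ such values.

\emph{Step 2: a good event.} For dyadic $a\in[1,1/\delta]$, let $\varsigma$ be the first time $s\le t$ at which
\[a^2\lambda^2\int_0^s(t-s')^{-1/4}\big(\|\zeta_{s'}\|_X^2+\|\eta_{s'}\|_X^2\big)ds'=1,\]
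and put $\varsigma=t$ if there is no such time. Then
\[U^{a,\lambda}=v+a\,\cI(\zeta1_{[0,\varsigma]},\eta1_{[0,\varsigma]})\]
is a $\lambda$-perturbation of $v$. On the event $\{a\lambda\mathsf S\le1\}$ it equals $v+aw$ on $B$.

Let $\Omega_0$ be the event on which
\begin{equation}\label{eq:good}
\|S_H(\chi f_\lambda(U))\|_p\le C\sqrt A\,(H/K)^{\eps/4},\qquad \|\mathcal L_v\|_\infty+\|v\|_{L^2(B)}\le C\sqrt A
\end{equation}
for all $2\le\lambda\le1/\delta$, all $H\le K$, and all $U$ among $u$, $v$ and the fields $U^{a,\lambda}$. Here $\mathcal L_v$ is the density of $\nu_v$. These are at most $CA^3$ conditions. We apply Markov's inequality with $m=10A$, using \eqref{eq:ob}, \eqref{eq:localtime} and the BDG inequality. For $C$ large, each condition fails with probability at most $e^{-m}$. Thus $\mathbb P(\Omega_0^c)\le C\delta^2$.

The function $\sum_{\lambda\le1/\delta}D_\lambda$ is uniformly bounded and supported in $B$. It therefore suffices to prove that
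\begin{equation}\label{eq:goal}
\Big\|\sum_{\lambda\le1/\delta}D_\lambda\Big\|_X^2\le CA^{2/3}\mathsf S^2\qquad\text{on }\Omega_0 .
\end{equation}

\emph{Step 3: amplification.} We claim that on $\Omega_0$, for $\lambda\ge2$ and $H\le K$,
\begin{equation}\label{eq:amp}
\|S_HD_\lambda\|_p\le C\sqrt A\,\lambda\mathsf S\,(H/K)^{\eps_2}.
\end{equation}
Put $\omega=(H/K)^{\eps/8}$. If $\lambda\mathsf S\ge\omega$, then \eqref{eq:good} gives $\|S_HD_\lambda\|_p\le C\sqrt A\,\omega^2\le C\sqrt A\,\lambda\mathsf S\,\omega$.

Otherwise choose a dyadic $a\ge1$ with $\omega/2<a\lambda\mathsf S\le\omega$. Then $a\le1/\delta$, and $U^{a,\lambda}=v+aw$ on $B$. By Taylor's formula,
\[\Big|f_\lambda(v+w)-f_\lambda(v)-\frac{f_\lambda(v+aw)-f_\lambda(v)}a\Big|\le C\lambda|w|\min(1,a\lambda|w|).\]
The right-hand side has $L^p(B)$ norm at most
\[C\lambda(a\lambda)^{q/p-1}\mathsf S^{q/p}\le C\lambda\mathsf S\,\omega^{q/p-1}.\]
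By \eqref{eq:good}, the difference quotient contributes at most $C\sqrt A\,\omega^2/a\le C\sqrt A\,\lambda\mathsf S\,\omega$ to $\|S_HD_\lambda\|_p$. This proves \eqref{eq:amp}.

\emph{Step 4: square summability.} We claim that $d_\lambda=\lambda^{-1}\|D_\lambda\|_p$ satisfies
\begin{equation}\label{eq:square}
\sum_{\lambda\le1/\delta}d_\lambda^2\le CA^{1/2}\mathsf S^2\qquad\text{on }\Omega_0 .
\end{equation}
Let
\[G_\lambda(z)=\sup_{z'\ne z}\frac{|f_\lambda(z')-f_\lambda(z)|}{\lambda|z'-z|},\qquad Q=\sum_\lambda G_\lambda^2 .\]
Then $G_\lambda\le C$ and $|D_\lambda|\le\lambda\chi|w|G_\lambda(v)$. Also, $G_\lambda$ is bounded by $2/\lambda$ plus the maximal function of $f_\lambda'/\lambda$ over intervals of length at most $1$.

The Littlewood--Paley and Fefferman--Stein inequalities (see \cite{stein}) give
\[\int_{z_0}^{z_0+1}Q^j\,dz\le C_j\qquad\text{for all }z_0\in\R\text{ and }j\ge1 .\]
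To see this, apply them to $f1_{[z_0-2,z_0+3]}$. The remaining part of $f$ contributes only $O(1/\lambda)$ to $G_\lambda$ on $[z_0,z_0+1]$.

Let $\mathcal E=\{x:Q(v(x))>A^{1/4}\}$. By \eqref{eq:good}, for every $\varrho\ge1$,
\[\int\chi1_{\mathcal E}\,dx\le CA\varrho^{-2}+C_j\sqrt A\,\varrho\,A^{-j/4}.\]
Take $\varrho$ to be a large power of $A$, and then take $j$ large. We obtain $(\int\chi1_{\mathcal E})^{1/p-1/q}\le CA^{-1}$, and so $\|\chi w1_{\mathcal E}\|_p\le C\mathsf S/A$ by H\"older's inequality. Thus $\mathcal E$ contributes at most $C\mathsf S^2$ to \eqref{eq:square}.

Outside $\mathcal E$ we have $\sum_\lambda G_\lambda(v)^p\le CA^{1/4}$. H\"older's inequality in $\lambda$ gives
\[\sum_{\lambda\le1/\delta}\|\chi wG_\lambda(v)1_{\mathcal E^c}\|_p^2\le CA^{1-2/p}A^{1/(2p)}\|w\|_{L^p(B)}^2\le CA^{1/2}\mathsf S^2,\]
because $2<p<5/2$. This proves \eqref{eq:square}.

\emph{Step 5: summation.} The left-hand side of \eqref{eq:goal} is at most
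\[\sum_H\Big(\sum_\lambda H^{-\kappa}\|S_HD_\lambda\|_p\Big)^2 .\]
Let $N_0=A^{5/\eps_2}$. There are at most $CA^2$ pairs $(H,\lambda)$ with $K>N_0H$. For each of them, \eqref{eq:amp} and $\lambda=K^\kappa$ give
\[H^{-\kappa}\|S_HD_\lambda\|_p\le C\sqrt A\,\mathsf S\,(K/H)^{\kappa-\eps_2}\le C\sqrt A\,\mathsf S\,N_0^{-\eps_2/2}=CA^{-2}\mathsf S .\]
So these pairs contribute at most $C\mathsf S^2$.

For the other pairs, $\lambda\le(N_0H)^\kappa$ and $H^{-\kappa}\|S_HD_\lambda\|_p\le C\lambda H^{-\kappa}d_\lambda$. On this set of pairs, the matrix $(\lambda H^{-\kappa})$ has row and column sums at most $CN_0^\kappa$. By Schur's test and \eqref{eq:square}, they contribute at most $CN_0^{2\kappa}A^{1/2}\mathsf S^2$. Finally, $N_0^{2\kappa}\le A^{1/6}$ because $\kappa<\eps_2/60$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call $(u^l)_{l\ge1}$ an \emph{approximating sequence} if each $u^l$ is admissible, its integrands $(Z^l,Y^l)$ equal $(Z^0,Y^0)$ on $[0,t_0]$, and for every $s\in(t_0,T]$,
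\[\sup_j\E\int\chi_j\big(|Z^l(s)-\sigma(u^l(s))|^2+|Y^l(s)-b(u^l(s))|^2\big)dx\longrightarrow0 .\]
We first show that any two approximating sequences $(u^l)$ and $(\tilde u^l)$ satisfy
\begin{equation}\label{eq:conv}
\sup_{t\le T}\sup_j\E\int\chi_j|u^l(t)-\tilde u^l(t)|^2dx\longrightarrow0 .
\end{equation}
Let
\[g_l(s)=\sup_j\E\big(\|\chi_j(Z^l-\tilde Z^l)(s)\|_X^2+\|\chi_j(Y^l-\tilde Y^l)(s)\|_X^2\big),\]
and let $g=\limsup_lg_l$. These functions are uniformly bounded. The approximation errors are bounded, so they tend to zero in $L^p$, and hence in $X$. Apply Lemma \ref{lem:lip} to $\sigma$ and to $b$, with every $\chi_j$, and use Fatou's lemma. For all $\delta<e^{-2}$ we get
\[g(t)\le CA^{2/3}\Big(\delta^2+\int_{t_0}^t(t-s)^{-1/4}g(s)\,ds\Big).\]
Take $\alpha=C'A^{8/9}$, with $C'$ so large that $CA^{2/3}\int_0^\infty e^{-\alpha r}r^{-1/4}dr\le1/2$. Then $\sup_te^{-\alpha t}g(t)\le2CA^{2/3}\delta^2$. Therefore
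\[g(t)\le2CA^{2/3}\exp\big(-2A+C'TA^{8/9}\big).\]
Letting $A\to\infty$ gives $g=0$. Now \eqref{eq:conv} follows from \eqref{eq:gain}, the Cauchy--Schwarz inequality in time, and dominated convergence. A solution is a constant approximating sequence, so uniqueness follows.

For existence we need a continuity property. Consider fields $U$ for which the measures $\E\int\chi_j\delta_{U(x)}dx$ have uniformly bounded densities and second moments. By Theorem \ref{thm:density}, this includes admissible fields at times $t\ge t_0$, and also their limits in $L^2$. Let $f$ be bounded and Borel. Approximating $f$ in $L^2_{\rm loc}(\R)$ by uniformly bounded Lipschitz functions shows that, for such fields,
\begin{equation}\label{eq:lusin}
\E\int\chi_j|f(U)-f(U')|^2\to0\quad\text{uniformly as}\quad\E\int\chi_j|U-U'|^2\to0 .
\end{equation}

Define $u^l$ on successive time intervals of length $1/l$ by setting, for $s>t_0$,
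\[(Z^l,Y^l)(s)=(\sigma,b)\big(u^l(\max(s-1/l,t_0))\big).\]
Each $u^l$ is admissible and adapted to the filtration generated by $M,Z^0,Y^0$. By \eqref{eq:time} and \eqref{eq:lusin}, $(u^l)$ is an approximating sequence. Applying \eqref{eq:conv} to any two subsequences shows that it is Cauchy in the norm appearing there. Let $u$ be its limit. By \eqref{eq:lusin}, for every $s>t_0$ the integrands $(Z^l,Y^l)(s)$ converge to $(\sigma(u(s)),b(u(s)))$ in $L^2(\Omega;L^2_{\rm loc})$. By \eqref{eq:iso} we can pass to the limit in \eqref{eq:mild}. Thus $u$ is a solution.
\end{proof}

\section{Examples}\label{sec:examples}

We first consider the Cauchy problem for \eqref{eq:swe} with randomized data. Here the noise may have any Riesz exponent.

Let $\beta\in(\beta_d,2)$. Consider the linear equation $\partial_t^2G-\Delta G=\dot F_0$ with zero data, where the noise $F_0$ has Riesz exponent $\beta$. Let $(G_0,G_1)$ be the position and velocity of $G$ at time $1$. We take $F_0$ to be measurable with respect to the initial $\sigma$-field of the filtration of $F$.

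\begin{theorem}\label{thm:cauchy}
Let $d\ge3$. Suppose that the noise $F$ in \eqref{eq:swe} has Riesz exponent $\beta'\in(0,\beta]$, or that it is a single Brownian motion, constant in space. Let $(u_0,v_0)$ be bounded in $H^1\times L^2$ of unit balls, and let $\sigma_0>0$. Then, for all bounded Borel functions $\sigma$ and $b$, equation \eqref{eq:swe} with initial data
\[(u_0,v_0)+\sigma_0(G_0,G_1)\]
has a strong solution for all times, and pathwise uniqueness holds. If $u_0$ and $v_0$ are constant, then the law of each $u(t,x)$ has a density in $B^s_{1,\infty}$ for all $s<\eps/(2-\beta)$.
\end{theorem}

\begin{proof}
Shift time so that the data are given at $t_0=1$. Use the noise $F_0$, with its own filtration, before $t_0$, and the noise $F$ afterwards. Take $Z^0=\sigma_0$ and $Y^0=0$, and let $u^0$ be the free wave with data $(u_0,v_0)$ at time $t_0$. For $\beta'=\beta$, existence and uniqueness are Theorem \ref{thm:main}, with $T$ arbitrary.

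In the other cases the spectral measure changes at time $t_0$, and the proofs are unaffected. The lower bound of Lemma \ref{lem:lower} is used only before $t_0$. All upper bounds use only \eqref{eq:mu}. This holds with exponent $\beta$ for the Riesz measure of any exponent $\beta'\le\beta$, and also for $\mu=\delta_0$.

For constant $u_0,v_0$, the approximations $u^l$ are jointly stationary with the noise, and so is their limit. Theorem \ref{thm:density} then gives the density.
\end{proof}

No sign or ellipticity condition appears in Theorem \ref{thm:cauchy}. For instance, the wave analogue of Tanaka's equation,
\[\partial_t^2u-\Delta u=\mathrm{sgn}(u)\dot F,\]
is strongly well posed for these data, even when $F$ is one Brownian motion. For Tanaka's own equation, no randomization of the initial value restores pathwise uniqueness. Moreover, given $j$, the density in Theorem \ref{thm:cauchy} is of class $C^j_b$ once $\beta$ is close enough to $2$, although the coefficients may be discontinuous everywhere.

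We next return to the setting of \cite{ss2}, where the initial data vanish and $\sigma$ is elliptic.

\begin{theorem}\label{thm:zero}
Let $d\ge3$. Let $\sigma$ and $b$ be bounded Borel functions with $\inf\sigma>0$, and consider \eqref{eq:swe} with zero initial data.
\begin{enumerate}
\item[(i)] Let $\beta\in(0,2)$, and let $u$ be any solution that is jointly stationary in space with the noise. For every $t>0$ and $x\in\Rd$, the law of $u(t,x)$ has a density in $B^s_{1,\infty}$ for all $s<\eps/(2-\beta)$.
\item[(ii)] Let $\beta\in(\beta_d,2)$. Two solutions driven by the same noise that agree up to some time $t_0>0$ agree for all times. Every solution is adapted to the filtration generated by the noise and by its own restriction to $[0,t_0]$.
\end{enumerate}
\end{theorem}

\begin{proof}
Every solution is admissible for every $t_0>0$. Part (i) is Theorem \ref{thm:density} with $t_0=t$. Part (ii) is Theorem \ref{thm:main}, with $(Z^0,Y^0)=(\sigma(u),b(u))$ on $[0,t_0]$.
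\end{proof}

The index $(2-\beta)/(5-2\beta)$ of \cite{ss2} tends to zero as $\beta\uparrow2$, whereas the index in (i) tends to infinity. For small $\beta$ their index is the larger one, and they also allow unbounded Lipschitz coefficients and $d\le2$.

\begin{remark}\label{rem:flat}
Theorem \ref{thm:zero}(ii) leaves open whether solutions can branch exactly at time zero when the data are flat. This is a scale-invariant question. For $b=0$ and $\sigma=1+1_{(0,\infty)}$, the problem with zero data is invariant in law under $u\mapsto\varrho^{-(3-\beta)/2}u(\varrho t,\varrho x)$, so a short time interval provides no small parameter. We also do not know whether part (ii) holds for $\beta\le\beta_d$.
\end{remark}

\end{document}
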